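# Affine synthesis by small steps: a short proof of the Bui–Laugesen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui and Laugesen proved that the small-scale dilates and lattice translates of one function with integral 1 synthesize all of $L^p(\mathbb R^d)$ from coefficients in $\ell^1(\ell^p)$, with a sharp bound on the coefficients. We give a constructive proof of about a page, valid for all $1\le p<\infty$, with their hypotheses and their constant. It consists of one identity, one derivative and a geometric series. The same argument proves their Sobolev and Hardy space theorems, the latter with constant 1, and Terekhin's extension to $p$-Bessel generators.

## 1. The theorem and its known proofs

Let $1\le p<\infty$, $1/p+1/q=1$ and $Q=[0,1)^d$. Let $b,a_1,a_2,\dots$ be invertible real $d\times d$ matrices with $\|a_j^{-1}\|\to0$. For $\psi:\mathbb R^d\to\mathbb C$ put

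$$\psi_{j,k}(x)=|\det a_j|^{1/p}\psi(a_jx-bk),\qquad P\psi(x)=|\det b|\sum_{k\in\mathbb Z^d}\psi(x-bk).$$

Write $\|s\|$ for the norm of $s\in\ell^p=\ell^p(\mathbb Z^d)$. For such $s$, and for $c=(c_j)_{j\ge1}$ with $c_j\in\ell^p$, put

$$S_js=\sum_{k\in\mathbb Z^d}s_k\psi_{j,k},\qquad Sc=\sum_{j\ge1}S_jc_j,\qquad \|c\|_{\ell^1(\ell^p)}=\sum_{j\ge1}\|c_j\|.$$

**Theorem 1** (Bui–Laugesen [2, Theorems 1 and 2]). *Let $\psi\in L^p$ satisfy $P|\psi|\in L^p_{\rm loc}$ and $\int\psi=1$.*

*(a) If $c\in\ell^1(\ell^p)$, then each series $S_jc_j$ converges absolutely a.e., the series $Sc$ converges absolutely in $L^p$, and*
$$\|Sc\|_p\le|\det b|^{-1}\,\|P|\psi|\|_{L^p(bQ)}\,\|c\|_{\ell^1(\ell^p)}.$$

*(b) For every $f\in L^p$ and $\varepsilon>0$ there is $c$ with*
$$Sc=f,\qquad \|c\|_{\ell^1(\ell^p)}\le|\det b|^{1/q}\|f\|_p+\varepsilon .$$
*In particular, $S:\ell^1(\ell^p)\to L^p$ is surjective and open.*

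The main assertion is (b). Its constant cannot be lowered, as (a) shows for $\psi=|\det b|^{-1}1_{bQ}$.

### Previous proofs

Three approaches are known to me.

**Scale averaging.** The proof in [2] passes to a lacunary subsequence of dilations and invokes the approximation theorem of [1], which says that averages of quasi-interpolants over many scales converge in norm. It concludes with the open mapping theorem. This gives Theorem 1 in full, with most of the work done in [1].

**Duality.** Terekhin [8] and, for $p=1$, Bruna [3] had earlier obtained surjectivity results by bounding the adjoint of $S$ from below. Terekhin [9] later used frame inequalities in $L^q$ to treat $1<p<\infty$ under a weaker hypothesis on $\psi$, stated in §3.1. These proofs do not construct the coefficients. (My description of them rests on [7, §3] and the abstract of [9].)

**One scale at a time.** Filippov and Oswald [5] built expansions iteratively from an inequality of the form $\|1-\lambda P\psi\|_{L^p(Q)}<1$ (here $b=I$), without coefficient bounds. Laugesen [7] obtained bounds this way for $0<p\le1$, with a constant depending on $\psi$. He remarks in [7, §3], without proof, that the ingredients also hold for $p\ge1$. He explains there that [2] uses scale averaging instead because it improves the coefficient bound.

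### What is new

The proof below follows the third approach, and the idea of a damped iteration is due to [5, 7]. The contributions are as follows.

1. **Scale averaging is unnecessary, even for the sharp constant.** A step of size $t$ costs at most $t\|f\|_p$ in coefficients and lowers the norm of the remainder by at least $(t-o(t))\|f\|_p$. Small steps therefore lose nothing in the limit.

2. **The estimate for one step follows from a single identity**, equation (5). It applies directly to every $f\in L^p$ and every admissible $\psi$, with no preliminary reduction to nice functions.

3. **The same argument proves the companion theorems** (§3). In the Hardy space it replaces the unspecified constant $C(b)$ of [2] by 1.

The proof of Theorem 1 needs no approximation theorem, lacunarity, Fourier analysis, duality or weak convergence, and $p=1$ is not a separate case. It uses only the triangle and Jensen inequalities, Fubini's theorem, dominated convergence, and continuity of translation in $L^p$.

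The change of variables in Step 1 is known in homogenization as unfolding [4]. The bound in (a) goes back at least to Jia and Micchelli [6].

## 2. Proof of Theorem 1

Replacing $\psi$ by $|\det b|\,\psi(b\,\cdot)$, $a_j$ by $b^{-1}a_j$, and $b$ by $I$ preserves the hypotheses and multiplies every $\psi_{j,k}$ by $|\det b|^{1/q}$. So we may assume $b=I$. Put

$$w(u)=\sum_{\ell\in\mathbb Z^d}\psi(u+\ell),\qquad W(u)=\sum_{\ell\in\mathbb Z^d}|\psi(u+\ell)|.$$

The hypotheses say that $W\in L^p(Q)$ and $\int_Qw=1$.

**Step 1: write functions as sequences.** For $g\in L^p$ and $u\in\mathbb R^d$, let $U_jg(u)$ be the sequence

$$U_jg(u)=\Big(|\det a_j|^{-1/p}\,g\big(a_j^{-1}(k+u)\big)\Big)_{k\in\mathbb Z^d}.$$

A change of variables gives

$$\|g\|_p^p=\int_Q\|U_jg(u)\|^p\,du. \tag{1}$$

With $(\tau_\ell s)_k=s_{k-\ell}$, the definition of $S_j$ reads

$$U_jS_js(u)=\sum_\ell\psi(u+\ell)\,\tau_\ell s. \tag{2}$$

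Wherever $W(u)<\infty$, this series converges absolutely in $\ell^p$ and has norm at most $W(u)\|s\|$. Hence $S_js$ converges absolutely a.e., and $\|S_js\|_p\le\|W\|_{L^p(Q)}\|s\|$ by (1). Summing over $j$ proves (a).

**Step 2: take one step.** Let $f\in L^p$ and $t>0$. The function

$$\omega_j(y)=\|f-f(\cdot-a_j^{-1}y)\|_p$$

is bounded by $2\|f\|_p$ and tends to 0 for each $y$ as $j\to\infty$. As coefficients, take the normalized cell averages

$$s=T_jf:=\int_QU_jf(v)\,dv .$$

Jensen's inequality and (1), applied to $f$ and to $f-f(\cdot-a_j^{-1}\ell)$, give

$$\|s\|\le\|f\|_p,\qquad \|s-\tau_\ell s\|\le\omega_j(\ell). \tag{3}$$

In the same way, substituting $v=u-y$,

$$\int_Q\|U_jf(u)-s\|^pdu\le\int_Q\int_Q\|U_jf(u)-U_jf(v)\|^p\,dv\,du\le\int_{[-1,1]^d}\omega_j(y)^p\,dy\longrightarrow0. \tag{4}$$

By (2) we have the identity

$$\boxed{\,U_j(f-tS_js)(u)=\big(1-tw(u)\big)s+\big(U_jf(u)-s\big)+t\sum_\ell\psi(u+\ell)\,(s-\tau_\ell s).\,} \tag{5}$$

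Measure each term in the norm $(\int_Q\|\cdot\|^pdu)^{1/p}$. The second term tends to 0 by (4). The $\ell^p$ norm of the third is at most $t\sum_\ell|\psi(u+\ell)|\,\omega_j(\ell)$, which is bounded by $2t\|f\|_pW(u)$. So the third term also tends to 0, by dominated convergence in $\ell$ and then in $u$. Only the first term remains, and (1) gives

$$\limsup_{j\to\infty}\|f-tS_jT_jf\|_p\le\sigma(t)\|f\|_p,\qquad\text{where }\ \sigma(t)=\|1-tw\|_{L^p(Q)}. \tag{6}$$

**Step 3: make the step small, and repeat.** As $t\downarrow0$, the quotient $(|1-tw|^p-1)/t$ tends to $-p\operatorname{Re}w$. For $t\le1$ it is dominated by $p(1+|w|)^p$. Since $\int_Qw=1$, we get $\sigma(t)^p=1-pt+o(t)$, that is,

$$\sigma(t)=1-t+o(t). \tag{7}$$

Given $A>1$, fix $t\in(0,1)$ with $\sigma(t)<1-t/A$. By (3) and (6), for every $f$ and all sufficiently large $j$ there is a sequence $s$, namely $T_jf$, such that

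$$\|s\|\le\|f\|_p,\qquad\|f-tS_js\|_p\le(1-t/A)\,\|f\|_p. \tag{$*$}$$

Start from $f_0=f$ and apply $(*)$ to each successive remainder, at scales $j_0<j_1<\cdots$. This gives

$$f_{n+1}=f_n-tS_{j_n}s^{(n)},\qquad \|s^{(n)}\|\le\|f_n\|_p\le(1-t/A)^n\|f\|_p .$$

Put $c_{j_n}=ts^{(n)}$, and $c_j=0$ at all other scales. Then $Sc=f$ because $f_n\to0$, and

$$\|c\|_{\ell^1(\ell^p)}\le t\sum_{n\ge0}(1-t/A)^n\|f\|_p=A\|f\|_p .$$

As $A>1$ is arbitrary, this proves the bound in (b). The image under $S$ of the unit ball thus contains a ball about 0, so $S$ is open. ∎

## 3. The companion theorems

The proof of Theorem 1 is complete, and this section only shows that the method reaches the related results as well. The iteration in Step 3 uses nothing but $(*)$. It works with any norm on functions and any norms on sequences, even ones that depend on $j$. So in each case it suffices to check that the $S_j$ are uniformly bounded and that $(*)$ holds.

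### 3.1. Bessel generators

The representation in the next theorem is due to Terekhin [9].

**Theorem 2.** *Let $1<p<\infty$, $\psi\in L^1\cap L^p$ and $\int\psi=1$. Suppose that $\|S_js\|_p\le B\|s\|$ for all finitely supported $s$, a condition independent of $j$. Then Theorem 1(b) holds, with the sums over $k$ converging unconditionally in $L^p$.*

*Proof.* Again assume $b=I$. Let $\|f\|_p=1$, $s=T_jf$ and $h=U_jS_js$. Estimates (3) and (4) do not involve $\psi$, and with (1) they give $\|s\|\le1$ and $\|s\|\to1$.

Integrating (2), first for finitely supported sequences and then by continuity, gives $\int_Qh=\sum_\ell m_\ell\tau_\ell s$, where $m_\ell=\int_{Q+\ell}\psi$. Since $\sum m_\ell=1$ and $\sum|m_\ell|<\infty$, (3) shows that $\|\int_Qh-s\|\to0$.

For each $\delta>0$ there is $C_\delta\ge1$ such that, for all $x,y\in\mathbb C$,

$$|x-y|^p\le|x|^p-p\operatorname{Re}\big(|x|^{p-2}\bar xy\big)+\delta|x|^{p-1}|y|+C_\delta|y|^p,$$

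where $|x|^{p-2}\bar x$ means 0 at $x=0$. Indeed, homogeneity reduces this to $x=1$, and $|1-y|^p-1+p\operatorname{Re}y$ is $o(|y|)$ at 0 and $O(|y|^p)$ away from 0.

Put $x=s_k$ and $y=th(u)_k$, sum over $k$, and integrate over $Q$. By (1), (4) and Hölder's inequality,

$$\limsup_j\|f-tS_jT_jf\|_p^p\le1-pt+\delta Bt+C_\delta B^pt^p .$$

Given $A>1$, choose $\delta$ and then $t\in(0,1)$ so small that the right side is less than $1-pt/A$. Since $1-pt/A\le(1-t/A)^p$, this proves $(*)$. ∎

### 3.2. Sobolev spaces

From now on $a_j=\alpha_jI$, as in [2], with $\alpha_j$ real and nonzero and $|\alpha_j|\to\infty$. We write $S_j^\psi$ to show the generator. Put $M_bf=|\det b|\,f(b\,\cdot)$. Then $M_bS$ is the synthesis operator with generator $M_b\psi$, the same dilations, and translation matrix $I$.

Let $\Delta_is=s-\tau_{e_i}s$, and define

$$\|f\|_{W^{m,p}}=\sum_{|\rho|\le m}\|D^\rho f\|_p,\qquad \|s\|_{(j)}=\sum_{|\rho|\le m}\|\alpha_j^{|\rho|}\Delta^\rho s\|.$$

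**Theorem 3** ([2, Theorem 12]). *Let $\eta$ satisfy the hypotheses of Theorem 1. Let $\psi=\beta*\dots*\beta*\eta$, with $m\ge1$ factors $\beta=|\det b|^{-1}1_{bQ}$. Then $S$ is bounded from $\{c:\sum_j\|c_j\|_{(j)}<\infty\}$ to $W^{m,p}$. For every $f\in W^{m,p}$ and $\varepsilon>0$ there is $c$ with*
$$M_bSc=f,\qquad\sum_j\|c_j\|_{(j)}\le\|f\|_{W^{m,p}}+\varepsilon.$$

*Proof.* Since $M_b$ preserves convolution, we may assume $b=I$. Then $P|\psi|\le\|\eta\|_1$, so the sums over $k$ converge absolutely a.e.

The averages $E_{j,i}g=\int_0^1g(\cdot-ye_i/\alpha_j)\,dy$ are commuting contractions on $L^p$, and they tend strongly to the identity as $j\to\infty$. Write $E_j^\rho=\prod_iE_{j,i}^{\rho_i}$ and $\mathbf m=(m,\dots,m)$. We have

$$S_j^\psi=E_j^{\mathbf m}S_j^\eta,\qquad D_iE_{j,i}g=\alpha_j\big(g-g(\cdot-e_i/\alpha_j)\big).$$

Under both $S_j^\eta$ and $T_j$, translation by $e_i/\alpha_j$ corresponds to $\tau_{e_i}$. Hence, for $|\rho|\le m$,

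$$D^\rho S_j^\psi s=E_j^{\mathbf m-\rho}S_j^\eta\big(\alpha_j^{|\rho|}\Delta^\rho s\big),\qquad \alpha_j^{|\rho|}\Delta^\rho T_jf=T_jE_j^\rho D^\rho f .$$

The first formula and Theorem 1(a) give boundedness, with absolute convergence of the sum over $j$ in $W^{m,p}$. The second formula and (3) give $\|T_jf\|_{(j)}\le\|f\|_{W^{m,p}}$.

Now put $g=D^\rho f$. Since the operators $S_j^\eta T_j$ are uniformly bounded, we have in $L^p$

$$D^\rho(f-tS_j^\psi T_jf)=g-tE_j^{\mathbf m-\rho}S_j^\eta T_jE_j^\rho g=E_j^{\mathbf m-\rho}\big(g-tS_j^\eta T_jg\big)+o(1).$$

Apply (6) to $\eta$ and sum over $\rho$. This gives (6) in the $W^{m,p}$ norm, with $\sigma$ computed from $\eta$. Now $(*)$ follows from (7). ∎

### 3.3. The Hardy space

Here $p=1$. For row vectors $\xi$, write $\hat f(\xi)=\int f(x)e^{-2\pi i\xi x}dx$ and $\hat s(\xi)=\sum_ks_ke^{-2\pi i\xi k}$. The space $H^1$ consists of those $f\in L^1$ for which $-i\xi|\xi|^{-1}\hat f$ is the Fourier transform of a function $Rf\in L^1(\mathbb R^d;\mathbb C^d)$. Its norm is $\|f\|_1+\|Rf\|_1$.

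Let $r(\xi)=-i\xi b^{-1}/|\xi b^{-1}|$ and $Q_0=(-\frac12,\frac12)^d$. Fix $\nu\in C_c^\infty(Q_0)$ equal to 1 on a ball $V$ about 0. Define $z\in\ell^2(\mathbb Z^d;\mathbb C^d)$ by $\hat z=r\nu$ on $Q_0$. The space $h^1$ consists of the sequences with finite norm $\|s\|_{h^1}=\|s\|_{\ell^1}+\|z*s\|_{\ell^1}$.

**Theorem 4** ([2, Theorem 8], with $C(b)$ replaced by 1). *Let $\psi\in L^1$, $\int\psi=1$, and $\|\psi-\psi(\cdot-y)\|_{H^1}\to0$ as $y\to0$. Then $S:\ell^1(h^1)\to H^1$ is bounded. For every $f\in H^1$ and $\varepsilon>0$ there is $c$ with*
$$Sc=f,\qquad\sum_j\|c_j\|_{h^1}\le\|f\|_{H^1}+\varepsilon.$$

*Proof.* We apply the argument of §2 to the pair $(f,Rf)$. The $L^1$ isometry $M_b$ reduces us to the lattice $\mathbb Z^d$, with $R$ now denoting the Fourier multiplier $r$ and $H^1$ defined accordingly.

*Synthesis.* We split $\psi$ as in [2]. Choose a Schwartz function $\lambda\ge0$ with $\int\lambda=1$ and $\operatorname{supp}\hat\lambda\subset V$, and put $\varphi=\psi*\lambda$. By the hypothesis, translation invariance and telescoping, the map $y\mapsto\psi-\psi(\cdot-y)$ is continuous into $H^1$ and has norm $O(1+|y|)$. Therefore

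$$\psi-\varphi=\int\big(\psi-\psi(\cdot-y)\big)\lambda(y)\,dy\in H^1 .$$

Let $\kappa=R(\psi-\varphi)\in L^1$. Then $\int\kappa=0$, because $\hat\kappa=r(\hat\psi-\hat\varphi)$ tends to 0 at the origin. Also $r\hat\psi=\hat\kappa+\hat z\hat\varphi$, because $\hat\varphi$ is supported in $V$. Since $\widehat{S_j^\psi s}(\alpha_j\xi)=\hat s(\xi)\hat\psi(\xi)$ and $r(\alpha_j\xi)=\operatorname{sign}(\alpha_j)r(\xi)$, we get

$$\operatorname{sign}(\alpha_j)\,RS_j^\psi s=S_j^\kappa s+S_j^\varphi(z*s),\qquad s\in h^1 .$$

This proves boundedness. The sums over $k$ converge absolutely in $L^1$, and the sum over $j$ converges absolutely in $H^1$.

For surjectivity we may discard scales, so assume that all $\alpha_j$ have the same sign $\pm$. Put $\mathcal Rf=(f,\pm Rf)$ and $\mathcal Zs=(s,z*s)$, with values in $\mathbb C\times\mathbb C^d$. Then

$$\mathcal RS_j^\psi s=S_j^\Psi\mathcal Zs,\qquad \Psi=\begin{pmatrix}\psi&0\\ \kappa&\varphi I_d\end{pmatrix}\in L^1,\qquad\int\Psi=I, \tag{8}$$

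where the matrices $\Psi_{j,k}$ act on the vector coefficients.

*Analysis.* Suppose $f\in H^1$ and $\hat f$ has compact support. For large $j$, the function $\hat f(\alpha_j\,\cdot)$ is supported in $V$. Fourier inversion then gives

$$\widehat{T_jf}(\xi)=\hat f(\alpha_j\xi)\int_Qe^{2\pi i\xi v}dv\qquad(\xi\in Q_0),$$

and likewise for $Rf$. Since $\hat z=r$ on $V$,

$$\mathcal ZT_jf=T_j\mathcal Rf\qquad\text{for large }j. \tag{9}$$

*One step.* Fix $\gamma>1$ and give $\mathbb C\times\mathbb C^d$ the norm $N(v_0,v')=(|v_0|^\gamma+|v'|^\gamma)^{1/\gamma}$. It is real-differentiable away from 0. Put

$$\|f\|_N=\int N(\mathcal Rf),\qquad\|s\|_N=\sum_kN\big((\mathcal Zs)_k\big).$$

These norms are equivalent to the original ones, with $\|f\|_N\le\|f\|_{H^1}$ and $\|s\|_{h^1}\le2^{1-1/\gamma}\|s\|_N$.

Formulas (1)–(5) hold unchanged for vector functions and the matrix generator $\Psi$, with $N$ and its operator norm in place of absolute values. So (6) holds for them, with $w(u)=\sum_\ell\Psi(u+\ell)$ and

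$$\sigma(t)=\max_{N(v)=1}\int_QN\big(v-tw(u)v\big)\,du .$$

Let $N(v)=1$. By convexity, dominated convergence and $\int_Qw=I$, the quotient

$$t^{-1}\Big(\int_QN\big(v-tw(u)v\big)\,du-1\Big)$$

decreases to $-N'(v)v=-1$ as $t\downarrow0$. It is continuous in $v$, so the convergence is uniform on the unit sphere by Dini's theorem. Thus (7) holds. Given $A>1$, fix $t\in(0,1)$ with $\sigma(t)<1-t/A$.

Now let $0\ne f\in H^1$, and put $g=f*\lambda_\delta$, where $\lambda_\delta=\delta^{-d}\lambda(\cdot/\delta)$. Then $\hat g$ has compact support, $\|g\|_N\le\|f\|_N$, and $g\to f$ in $H^1$ as $\delta\to0$. By (9) and (3), $\|T_jg\|_N\le\|f\|_N$ for large $j$. By (8), (9) and (6),

$$\limsup_j\|f-tS_j^\psi T_jg\|_N\le\|f-g\|_N+\sigma(t)\|f\|_N<(1-t/A)\|f\|_N$$

when $\delta$ is small. This is $(*)$, with $s=T_jg$. The iteration gives $Sc=f$ with $\sum_j\|c_j\|_{h^1}\le2^{1-1/\gamma}A\|f\|_{H^1}$. Take $\gamma$ and $A$ close to 1. ∎
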